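\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Cm}{\mathbb{C}}
\newcommand{\BM}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}

\begin{document}

\title{Best constants for the Cauchy--Riemann operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the norm of the Bochner--Martinelli transform from $L^p(\Cm^n)$ to $L^{2np/(2n-p)}(\Cm^n)$ and all of its extremals for $2\le p<2n$, which gives the sharp Sobolev inequality for $\bar\partial$ in this range. We also find the best constant in the weighted $L^q$ estimate of H\"ormander, Forn\ae ss--Sibony and Berndtsson for the planar $\bar\partial$-equation, in the whole range $1\le q\le 2$ in which this estimate is true.
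\end{abstract}
\maketitle

\section{Introduction}
This paper is about sharp $L^p$ estimates for the Cauchy--Riemann operator. We identify $\Cm^n$ with $\R^d$, $d=2n$, so that $X\cdot Y=\re\sum_j X_j\overline{Y_j}$ is the real scalar product, and we write $\sigma$ for the area of the unit sphere. Integrals are taken over $\Cm^n$ with respect to the Lebesgue measure unless indicated otherwise. Let us first fix the normalization of the two operators that we will study.

\begin{definition}
For a complex-valued function $u$ on an open subset of $\Cm^n$ we put
$$Du=(D_1u,\ldots,D_nu),\qquad D_j=2\frac{\partial}{\partial\bar z_j}=\frac{\partial}{\partial x_j}+i\frac{\partial}{\partial y_j}.$$
\end{definition}

Because of the factor $2$ we have $Du=\nabla u$ whenever $u$ is real. For complex $u$, however, $Du$ contains only half of the first derivatives.

\begin{definition}
For $1<p<d$ the Bochner--Martinelli transform of $F\in L^p(\Cm^n;\Cm^n)$ is
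$$\BM F(z)=\frac1\sigma\int\sum_{j=1}^n\frac{\overline{z_j-\zeta_j}}{|z-\zeta|^{d}}\,F_j(\zeta)\,d\zeta.$$
\end{definition}

Put $p^*=dp/(d-p)$ and let $\dot W^{1,p}$ be the space of complex-valued $u\in L^{p^*}$ with $\nabla u\in L^p$. By the Hardy--Littlewood--Sobolev inequality $\BM$ is bounded from $L^p$ to $L^{p^*}$. The Bochner--Martinelli formula says that
\begin{equation}\label{BM}
u=\BM(Du)
\end{equation}
for $u\in C_c^\infty$, and hence for all $u\in\dot W^{1,p}$. So the Sobolev inequality remains true, with some constant, if $\nabla u$ is replaced with $Du$.

For the gradient the best constant was found by Aubin \cite{Au} and Talenti \cite{T1}: every real $w\in\dot W^{1,p}$ satisfies
\begin{equation}\label{AT}
\|w\|_{p^*}\le S_p\|\nabla w\|_p,\qquad
S_p=\frac{d^{-1/p}}{\sqrt\pi}\left(\frac{p-1}{d-p}\right)^{1-\frac1p}\left(\frac{\Gamma(1+\frac d2)\Gamma(d)}{\Gamma(\frac dp)\Gamma(1+d-\frac dp)}\right)^{\frac1d}.
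\end{equation}
Equality holds exactly for the real multiples of the functions
\begin{equation}\label{bubble}
W(z)=\left(1+a|z-z_0|^{\frac{p}{p-1}}\right)^{1-\frac dp},\qquad a>0,\ z_0\in\Cm^n,
\end{equation}
see \cite{CNV}. It is natural to ask for the best constant when $\nabla$ is replaced with $D$ and, more generally, for the norm of $\BM$. For $p=2$ both are equal to $S_2$ by Plancherel's theorem. For other exponents the two standard arguments are lossy. Estimating the kernel by its absolute value ignores its cancellation, while the Calder\'on--Zygmund inequality $\|\nabla u\|_p\le C_p\|Du\|_p$ introduces an additional constant. Non-sharp inequalities of this type and their applications can be found in \cite{DJQ}. Best constants for other first order systems, namely for the Dirac operator and the curl, were asked about by Frank and Loss \cite{FL}, and Seo \cite{Se} recently treated the Dirac operator in low dimensions, including the conformally invariant case $n=1$, $p=4/3$ of our problem. For $n\ge2$ and $p>2$ the answer does not seem to have been known, and we show that it is still given by the constant of Aubin and Talenti.

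\begin{theorem}\label{main}
Let $n\ge2$ and $2\le p<2n$. Then for all $F\in L^p(\Cm^n;\Cm^n)$ we have
\begin{equation}\label{mainineq}
\|\BM F\|_{p^*}\le S_p\|F\|_p.
\end{equation}
Equality holds if and only if $F=cDW$ with $c\in\Cm$ and $W$ as in \eqref{bubble}.
\end{theorem}

Note that the form $\sum F_j\,d\bar z_j$ is not assumed to be $\bar\partial$-closed. Taking $F=Du$ and using \eqref{BM} we get the sharp Sobolev inequality for $\bar\partial$.

\begin{corollary}\label{sobolev}
Let $n\ge2$ and $2\le p<2n$. Then $\|u\|_{p^*}\le S_p\|Du\|_p$ for all $u\in\dot W^{1,p}$, with equality if and only if $u=cW$ with $c\in\Cm$ and $W$ as in \eqref{bubble}.
\end{corollary}

Our second result is about solving the equation $\partial u/\partial\bar z=f$ in a bounded plane domain with the estimate $\|ue^{-\phi}\|_q\le C\|fe^{-\phi}\|_q$, where $C$ must not depend on the subharmonic weight $\phi$. This is possible for $q=2$ by H\"ormander's theorem \cite{Ho}. Forn\ae ss and Sibony \cite{FS} proved that it is possible for $1<q\le2$ and impossible for $q>2$, and Berndtsson \cite{Be} gave another proof which covers $q=1$. We determine the best constant for all these exponents. Put
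$$\Lambda_p=\inf\left\{\frac{\|\nabla w\|_p}{\|w\|_p}:\ 0\ne w\in C_c^\infty(\D;\R)\right\},\qquad 2\le p\le\infty,$$
where $\D$ is the unit disk. For finite $p$ the number $\Lambda_p^p$ is the first Dirichlet eigenvalue of the $p$-Laplacian in $\D$. In particular $\Lambda_2$ is the first zero of the Bessel function $J_0$, while $\Lambda_\infty=1$.

\begin{theorem}\label{weighted}
Let $\Omega\subset\Cm$ be a domain of area $\pi R^2$, let $\phi\not\equiv-\infty$ be subharmonic in $\Omega$, and let $1\le q\le2$, $\frac1p+\frac1q=1$. If $fe^{-\phi}\in L^q(\Omega)$, then the equation $\partial u/\partial\bar z=f$ has a solution in $\Omega$ with
\begin{equation}\label{weightedineq}
\|ue^{-\phi}\|_{L^q(\Omega)}\le\frac{2R}{\Lambda_p}\,\|fe^{-\phi}\|_{L^q(\Omega)}.
\end{equation}
The constant cannot be decreased if $\Omega$ is a disk and $\phi=0$.
\end{theorem}

The main point here is the range $1<q<2$. We stress that the theorem is about the best solution of the equation. It does not determine the $L^q$ norm of the Cauchy transform on the disk, for which see \cite{AH,Do}.

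Theorem \ref{weighted} is a special case of two more general statements. The first is a P\'olya--Szeg\H{o} inequality for $D$ with a subharmonic weight, Theorem \ref{PS}. The second, Theorem \ref{comparison}, is valid in every dimension and gives the sharp bound for each prescribed distribution of $|f|e^{-\phi}$.

Theorem \ref{main} and Corollary \ref{sobolev}, in contrast to Theorem \ref{weighted}, do not cover all admissible exponents: we do not know the best constants for $1<p<2$. We will see that neither statement can be true for all $p>1$.

The paper is organized as follows. In Section 2 we show that $|Du|^2$ and $|\nabla u|^2$ have the same averages over the level sets of $u$, and that such averages are all that is needed for symmetrization when $p\ge2$. Theorems \ref{main} and \ref{weighted} are derived from this in Sections 3 and 4. Section 5 contains the counterexamples for $p$ close to $1$.

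\section{Averages over the level sets}
We say that a measurable function $U:\Cm^n\to\Cm$ vanishes at infinity if the sets $\{|U|>t\}$, $t>0$, have finite measure. The image of the Lebesgue measure under such a function is a Radon measure on $\Cm\setminus\{0\}$, so the following definition makes sense by the Radon--Nikodym theorem.

\begin{definition}
Let $U$ vanish at infinity and let $f$ be a real function which is integrable over each set $\{|U|>t\}$, $t>0$. We denote by $\av{f}{U}$ the function of the form $k(U)$, with $k$ Borel and $k(0)=0$, such that
\begin{equation}\label{cond}
\int\kappa(U)f=\int\kappa(U)\av{f}{U}
\end{equation}
for all bounded Borel functions $\kappa$ vanishing near $0$.
\end{definition}

In other words, $\av{f}{U}$ is the conditional expectation of $f$ given $U$ on the set $\{U\ne0\}$. To prove an equality or an inequality between two such averages it is enough to test it on smooth $\kappa\ge0$ with compact support not containing $0$. For $f\ge0$ Jensen's inequality gives
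\begin{equation}\label{jensen}
\int\av{f}{U}^r\le\int_{U\ne0}f^r\quad(r\ge1),\qquad\qquad \int_{U\ne0}f^r\le\int\av{f}{U}^r\quad(0<r\le1).
\end{equation}
We will also use repeatedly that the gradient of a Sobolev function is zero almost everywhere on each of its level sets.

For $v\ge0$ vanishing at infinity we denote by $v^*$ its symmetric decreasing rearrangement. The classical P\'olya--Szeg\H{o} inequality says that if in addition $v\in W^{1,1}_{loc}$ and $\nabla v\in L^r$, $1\le r<\infty$, then $v^*\in W^{1,1}_{loc}$ and
\begin{equation}\label{classical}
\|\nabla v^*\|_r\le\|\nabla v\|_r,
\end{equation}
see \cite{BZ,Fr}. It comes from the isoperimetric inequality for the superlevel sets of $v$, and therefore it holds on each level separately. The following lemma records this fact. Averaging over the level sets in this way is a known device in symmetrization, see \cite{ALT}.

\begin{lemma}\label{level}
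Let $2\le p<\infty$ and let $v\in W^{1,1}_{loc}$ be nonnegative, vanish at infinity and satisfy $\nabla v\in L^p$. Then
$$\int|\nabla v^*|^p\le\int\av{|\nabla v|^2}{v}^{p/2}.$$
\end{lemma}
\begin{proof}
Write $\av{|\nabla v|^2}{v}=k(v)$. Take a continuous $\kappa\ge0$ with compact support in $(0,\infty)$ and put $H(t)=\int_0^t\sqrt\kappa$. The gradient of $H(v)$ is in $L^p$ and vanishes outside a set of finite measure, so it is in $L^2$. Since $H(v)^*=H(v^*)$, inequality \eqref{classical} with $r=2$ gives
$$\int\kappa(v^*)|\nabla v^*|^2\le\int\kappa(v)|\nabla v|^2=\int\kappa(v)k(v)=\int\kappa(v^*)k(v^*).$$
Thus $\av{|\nabla v^*|^2}{v^*}\le k(v^*)$.

The function $|\nabla v^*|$ coincides almost everywhere with a Borel function of $v^*$. Indeed, it vanishes almost everywhere on the at most countably many level sets of $v^*$ of positive measure, and outside of these sets $|z|$ is a monotone function of $v^*(z)$. Therefore $|\nabla v^*|^2\le k(v^*)$ almost everywhere. It remains to raise this to the power $p/2$, integrate, and use that $k(v^*)$ and $k(v)$ are equimeasurable.
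\end{proof}

Next we bring in the complex structure. For $U=a+ib$ we write $|\nabla U|^2=|\nabla a|^2+|\nabla b|^2$. The following lemma is a form of the classical fact that a Jacobian is a null Lagrangian.

\begin{lemma}\label{null}
If $U:\Cm^n\to\Cm$ is smooth and $U(z)\to0$ as $|z|\to\infty$, then
$$\av{|DU|^2}{U}=\av{|\nabla U|^2}{U}.$$
\end{lemma}
\begin{proof}
Since $D_jU=(a_{x_j}-b_{y_j})+i(a_{y_j}+b_{x_j})$, we have
$$|DU|^2=|\nabla U|^2-2\sum_{j=1}^nJ_j,\qquad J_j=a_{x_j}b_{y_j}-a_{y_j}b_{x_j}.$$
Given $\kappa\in C_c^\infty(\Cm\setminus\{0\})$, consider in the plane of the variable $\xi=\xi_1+i\xi_2$ the form
$$\eta=\left(\int_0^1\kappa(t\xi)\,t\,dt\right)(\xi_1\,d\xi_2-\xi_2\,d\xi_1).$$
It is smooth, vanishes near the origin and satisfies $d\eta=\kappa\,d\xi_1\wedge d\xi_2$. Hence its pullback under $U$ has compact support, and by Stokes' theorem the integral of $\kappa(U)J_j$ over every complex line parallel to the $z_j$-axis is zero. By Fubini's theorem $\int\kappa(U)J_j=0$.
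\end{proof}

In the presence of a weight the equality of the averages turns into an inequality, and subharmonicity gives it the sign that we need.

\begin{theorem}\label{PS}
Let $u\in C_c^\infty(\Cm^n)$ be complex-valued and let $\phi$ be smooth and subharmonic in a neighborhood of the support of $u$. Then the function $v=|u|e^\phi$ satisfies
$$\|\nabla v^*\|_p\le\|e^\phi Du\|_p,\qquad 2\le p<\infty.$$
\end{theorem}

The proof uses that $u$ has no zeros in the superlevel sets of $v$, so its argument creates no flux through their boundaries. Computations of this kind were combined with the isoperimetric inequality by Erd\H{o}s \cite{Er} for the magnetic Laplacian, and by Nicola and Tilli \cite{NT} and Kulikov \cite{Ku} for holomorphic functions.

\begin{proof}
On the open set $\{u\ne0\}$ we write locally $u=ve^{-\phi+i\theta}$ and put $Z=i\nabla\theta-\nabla\phi$. This vector field is smooth and does not depend on the choice of $\theta$. The real components of $i\nabla\theta$ are $(-\theta_{y_j},\theta_{x_j})$, and so $\dv Z=-\Delta\phi$. We have $e^\phi Du=e^{i\theta}(\nabla v+vZ)$, whence
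$$|e^\phi Du|^2\ge|\nabla v|^2+2v\nabla v\cdot Z.$$
Take a continuous $\kappa\ge0$ with compact support in $(0,\infty)$ and put $\Psi(t)=\int_0^t2\tau\kappa(\tau)\,d\tau$. Then $\Psi(v)$ is a nonnegative $C^1$ function with compact support in $\{u\ne0\}$. Integrating by parts we get
$$\int\kappa(v)\left(|e^\phi Du|^2-|\nabla v|^2\right)\ge\int\nabla\big(\Psi(v)\big)\cdot Z=\int\Psi(v)\Delta\phi\ge0.$$
Thus $\av{|\nabla v|^2}{v}\le\av{|e^\phi Du|^2}{v}$. Since $v$ is Lipschitz and compactly supported, the theorem follows from Lemma \ref{level} and \eqref{jensen} with $r=p/2$.
\end{proof}

\begin{remark}
Theorem \ref{PS} shows that every estimate for the distribution of $|u|$ in terms of $\|\nabla u\|_p$, $p\ge2$, remains true with the same constant for $Du$. This applies for example to the sharp inequalities of Gagliardo--Nirenberg and of Moser. Real functions show that the constants stay sharp.
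\end{remark}

\section{Proof of Theorem \ref{main}}
Theorem \ref{PS} and \eqref{AT} already give the inequality in Corollary \ref{sobolev}. To treat an arbitrary $F$ we pass to the adjoint operator. Let $q$ and $s$ be the exponents conjugate to $p$ and $p^*$, so that
$$1<s<q\le2,\qquad \frac1s=\frac1q+\frac1d.$$
For $g\in L^s$ let $U=N*g$, where $N(z)=\frac{|z|^{2-d}}{(d-2)\sigma}$ is the Newtonian kernel. Then $-\Delta U=g$. Since $DN(z)=-z/(\sigma|z|^d)$, the map $g\mapsto DU$ is bounded from $L^s$ to $L^q$ and
\begin{equation}\label{adjoint}
\int\bar g\,\BM F=\int\sum_{j=1}^nF_j\,\overline{D_jU}.
\end{equation}
So we have to show that $\|DU\|_q\le S_p\|g\|_s$. For real $g$ this follows from Talenti's gradient estimate \cite{T2}. We will need the following stronger version of it.

\begin{lemma}\label{talenti}
Let $g\in C_c^\infty$ be real and let $V=N*g$. Then
$$\int\av{|\nabla V|^2}{|V|}^{q/2}\le S_p^q\|g\|_s^q.$$
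\end{lemma}
\begin{proof}
Put $v=|V|$ and write $\av{|\nabla V|^2}{v}=k(v)$. Since $\nabla V$ is bounded, we can choose $k$ bounded and nonnegative. Fix $\eps>0$ and let
$$\kappa(t)=(k(t)+\eps)^{\frac q2-1}\quad\text{for }t>\eps,\qquad\kappa(t)=0\quad\text{for }0\le t\le\eps.$$
Put $H(t)=\int_0^t\kappa(|\tau|)\,d\tau$ for $t\in\R$. The function $w=H(V)$ is Lipschitz, has compact support and satisfies $\nabla w=\kappa(v)\nabla V$ almost everywhere. Therefore the finite number $I=\int\kappa(v)k(v)$ satisfies
\begin{equation}\label{first}
I=\int\nabla w\cdot\nabla V=\int wg\le\|w\|_{p^*}\|g\|_s.
\end{equation}

We have $|w|=H(v)$, where $H$ vanishes on $[0,\eps]$ and is strictly increasing on $(\eps,\infty)$. Hence the Borel functions of $|w|$ and of $v$ on the set $\{w\neq0\}=\{v>\eps\}$ are the same, and
$$\av{|\nabla w|^2}{|w|}=\kappa(v)^2k(v).$$
Since $(q-2)(p-1)=2-p$, for $t>\eps$ we have $\kappa^{p-1}=(k+\eps)^{1-p/2}$, which implies $(\kappa^2k)^{p/2}\le\kappa k$. Applying \eqref{AT} to $|w|^*$ and Lemma \ref{level} to $|w|$ we get $\|w\|_{p^*}\le S_pI^{1/p}$. Together with \eqref{first} this gives $I\le S_p^q\|g\|_s^q$. As $\eps\to0$ the function $\kappa k$ increases to $k^{q/2}$, and the lemma follows by monotone convergence.
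\end{proof}

To pass to complex $g$ we average over rotations, as in the theorem of Marcinkiewicz and Zygmund \cite{MZ} on complexification of real operators. This cannot be done directly, because $|DU|$ may be larger than $|\nabla U|$. It becomes possible after averaging over the level sets of $U$, by Lemma \ref{null}.

Let $g\in C_c^\infty$ be complex-valued and put
$$g_\alpha=\re(e^{-i\alpha}g),\qquad U_\alpha=\re(e^{-i\alpha}U)=N*g_\alpha,\qquad c_q=\int_0^{2\pi}|\cos\alpha|^q\,d\alpha.$$
Writing $U=a+ib$, consider the matrix function
$$M=\begin{pmatrix}\av{|\nabla a|^2}{U}&\av{\nabla a\cdot\nabla b}{U}\\ \av{\nabla a\cdot\nabla b}{U}&\av{|\nabla b|^2}{U}\end{pmatrix}.$$
The value of its quadratic form on the vector $(\cos\alpha,\sin\alpha)$ is $M_\alpha=\av{|\nabla U_\alpha|^2}{U}$. In particular, its eigenvalues $m_1,m_2$ are nonnegative almost everywhere. By \eqref{jensen} and Lemma \ref{null} we have
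\begin{equation}\label{step1}
\int|DU|^q\le\int\av{|DU|^2}{U}^{q/2}=\int(m_1+m_2)^{q/2}.
\end{equation}

If $m_1+m_2=1$, then by concavity of $t^{q/2}$ we have
$$(m_1\cos^2\alpha+m_2\sin^2\alpha)^{q/2}\ge m_1|\cos\alpha|^q+m_2|\sin\alpha|^q.$$
Integrating in $\alpha$, and using homogeneity and the invariance of $d\alpha$ under rotations, we get at almost every point
\begin{equation}\label{step2}
c_q(m_1+m_2)^{q/2}\le\int_0^{2\pi}M_\alpha^{q/2}\,d\alpha.
\end{equation}

Now fix $\alpha$. The set $\{U_\alpha=0\}$ is the preimage of a line under $U$ and $\nabla U_\alpha=0$ almost everywhere on it, so the same is true for $M_\alpha$. Moreover, since $|U_\alpha|$ is a function of $U$, it follows from \eqref{cond} that $\av{M_\alpha}{|U_\alpha|}=\av{|\nabla U_\alpha|^2}{|U_\alpha|}$. Using \eqref{jensen} and Lemma \ref{talenti} we obtain
\begin{equation}\label{step3}
\int M_\alpha^{q/2}\le\int\av{|\nabla U_\alpha|^2}{|U_\alpha|}^{q/2}\le S_p^q\|g_\alpha\|_s^q.
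\end{equation}

Inequalities \eqref{step1}, \eqref{step2} and \eqref{step3} give
\begin{equation}\label{rotations}
\|DU\|_q^q\le\frac{S_p^q}{c_q}\int_0^{2\pi}\|g_\alpha\|_s^q\,d\alpha,
\end{equation}
and by density this holds for all $g\in L^s$. Finally, by Minkowski's inequality in the space $L^{q/s}(0,2\pi)$ we have
\begin{equation}\label{minkowski}
\left(\int_0^{2\pi}\|g_\alpha\|_s^q\,d\alpha\right)^{s/q}\le\int\left(\int_0^{2\pi}|g_\alpha(z)|^q\,d\alpha\right)^{s/q}dz=c_q^{s/q}\|g\|_s^s.
\end{equation}
Thus $\|DU\|_q\le S_p\|g\|_s$, and \eqref{mainineq} follows from \eqref{adjoint}.

We turn to the cases of equality. If $F=cDW$, then $\BM F=cW$ by \eqref{BM} and we have equality. Conversely, assume that equality holds for some $F\ne0$, and put $w=\BM F$ and $g=|w|^{p^*-2}w$. By \eqref{adjoint},
$$S_p\|F\|_p\|g\|_s=\int\bar gw\le\|F\|_p\|DU\|_q,$$
so in view of \eqref{rotations} we must have equality in \eqref{minkowski}. The space $L^{q/s}(0,2\pi)$ is strictly convex because $q>s$. Hence the functions
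$$\alpha\mapsto|g_\alpha(z)|^s=|g(z)|^s\,|\cos(\alpha-\arg g(z))|^s$$
are multiples of one fixed function for almost all $z$. This means that $\arg g$ is constant modulo $\pi$ on the set $\{g\ne0\}$. Multiplying $F$ by a unimodular constant, we can assume that $w$ is real.

Now we regard $F$ as a real vector field. Then
$$w(z)=\re\BM F(z)=-\int\nabla N(z-\zeta)\cdot F(\zeta)\,d\zeta.$$
Therefore $\dv(\nabla w-F)=0$, and $\nabla w\in L^p$ by the Calder\'on--Zygmund theorem. Put $v=|w|$, take a continuous $\kappa$ with compact support in $(0,\infty)$ and let $H(t)=\int_0^t\kappa(|\tau|)\,d\tau$. The function $H(w)$ is bounded, vanishes outside a set of finite measure and has gradient in $L^p$. Since $q\le p$, it belongs to $W^{1,q}(\R^d)$ and can be used as a test function. We get $\int\kappa(v)\nabla w\cdot(\nabla w-F)=0$, that is,
$$\av{|F|^2}{v}=\av{|\nabla v|^2}{v}+\av{|F-\nabla w|^2}{v}.$$
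By \eqref{AT}, Lemma \ref{level} and \eqref{jensen} we have
$$S_p^{-p}\|w\|_{p^*}^p\le\int\av{|\nabla v|^2}{v}^{p/2}\le\int\av{|F|^2}{v}^{p/2}\le\int_{w\ne0}|F|^p\le\int|F|^p.$$
The two ends of this chain are equal. Equality in the second step gives $F=\nabla w$ almost everywhere on $\{w\ne0\}$, and equality in the last one gives $F=0=\nabla w$ almost everywhere on $\{w=0\}$. So $F=\nabla w$ and $w$ is an extremal in \eqref{AT}, that is, a multiple of one of the functions \eqref{bubble}.
\qed

\section{Weighted estimates for the $\bar\partial$-equation}
In this section we compare the weighted $\bar\partial$-equation with an unweighted radial one, and then read off Theorem \ref{weighted}. The comparison holds for forms of top degree in any dimension, that is, for the equation
\begin{equation}\label{dbar}
\sum_{j=1}^n\frac{\partial u_j}{\partial\bar z_j}=f,\qquad u=(u_1,\ldots,u_n),
\end{equation}
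understood in the sense of distributions.

\begin{theorem}\label{comparison}
Let $\Omega\subset\Cm^n$ be a domain of finite volume, let $B=\{|z|<R\}$ be the ball of the same volume, and let $\phi\not\equiv-\infty$ be subharmonic in $\Omega$. Assume that $g=|f|e^{-\phi}\in L^1(\Omega)$, extend $g$ by zero and put
$$T(z)=\frac{2}{\sigma|z|^{d-1}}\int_{|\zeta|<|z|}g^*(\zeta)\,d\zeta.$$
If $1<q\le2$ and $T\in L^q(B)$, then \eqref{dbar} has a solution in $\Omega$ with
\begin{equation}\label{compineq}
\|ue^{-\phi}\|_{L^q(\Omega)}\le\|T\|_{L^q(B)}.
\end{equation}
For $n=1$ the same is true with $q=1$.
\end{theorem}
\begin{proof}
If $V$ is a radial nonincreasing Sobolev function on $\Cm^n$ which vanishes outside $B$, then, writing $V$ as the integral of its radial derivative and changing the order of integration, we get
\begin{equation}\label{radial}
2\int g^*V=\int_BT\,|\nabla V|.
\end{equation}

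Let $1<q\le2$ and let $p$ be the conjugate exponent. The function $\phi$ is locally bounded from above, so $f\in L^1_{loc}(\Omega)$. Take $w\in C_c^\infty(\Omega)$. By mollification we can find smooth subharmonic functions $\phi_k$ which decrease to $\phi$ in a neighborhood of the support of $w$. Put $v_k=|w|e^{\phi_k}$ and note that $v_k^*$ vanishes outside $B$. By the Hardy--Littlewood rearrangement inequality, \eqref{radial} and Theorem \ref{PS} we have
$$2\left|\int_\Omega fw\right|\le2\int gv_k\le2\int g^*v_k^*\le\|T\|_{L^q(B)}\|\nabla v_k^*\|_p\le\|T\|_{L^q(B)}\|e^{\phi_k}Dw\|_p.$$
By dominated convergence we can replace $\phi_k$ with $\phi$ on the right-hand side. Thus
$$e^\phi Dw\mapsto-2\int_\Omega fw$$
is a well-defined linear functional on a subspace of $L^p(\Omega;\Cm^n)$ of norm at most $\|T\|_{L^q(B)}$. By the Hahn--Banach theorem there is $X\in L^q(\Omega;\Cm^n)$ with $\|X\|_q\le\|T\|_{L^q(B)}$ such that
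$$\int_\Omega\sum_{j=1}^nX_je^\phi D_jw=-2\int_\Omega fw,\qquad w\in C_c^\infty(\Omega).$$
This says that $u=e^\phi X$ solves \eqref{dbar}, and \eqref{compineq} holds.

Now let $n=1$ and $q=1$. Since $T(z)\le\|g\|_1/(\pi|z|)$, we can apply what we have just proved to a sequence of exponents $q_k\in(1,2)$ decreasing to $1$. By H\"older's inequality we get solutions $u^{(k)}$ with
$$\|u^{(k)}e^{-\phi}\|_{L^1(\Omega)}\le|\Omega|^{1-1/q_k}\|T\|_{L^{q_k}(B)}\longrightarrow\|T\|_{L^1(B)}.$$
The differences $u^{(k)}-u^{(1)}$ are holomorphic and bounded in $L^1_{loc}(\Omega)$, so a subsequence converges locally uniformly to a holomorphic function $h$. By Fatou's lemma the solution $u=u^{(1)}+h$ satisfies \eqref{compineq}.
\end{proof}

\begin{remark}
The bound \eqref{compineq} is sharp for every $g^*$. Indeed, let $\Omega=B$, $\phi=0$ and $f=g^*$. By the divergence theorem, for any solution $u$ the mean value of $|u|$ over almost every sphere $|z|=r$ is at least the value of $T$ on this sphere. Hence $\|u\|_{L^q(B)}\ge\|T\|_{L^q(B)}$.
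\end{remark}

\begin{proof}[Proof of Theorem \ref{weighted}]
By Theorem \ref{comparison}, to prove \eqref{weightedineq} it is enough to check that $\|T\|_{L^q(B)}\le2R\Lambda_p^{-1}\|g\|_q$. For $q=1$ this follows from the bound $T(z)\le\|g\|_1/(\pi|z|)$. For $q>1$ take a bounded radial function $\gamma\ge0$ in $B$, and let $V$ be the radial nonincreasing Lipschitz function which vanishes outside $B$ and has $|\nabla V|=\gamma$ in $B$. Then $V\in W_0^{1,p}(B)$, so by \eqref{radial} and the definition of $\Lambda_p$ we have
$$\int_BT\gamma=2\int g^*V\le2\|g\|_q\|V\|_p\le\frac{2R}{\Lambda_p}\|g\|_q\|\gamma\|_p.$$
Since $T$ is radial and nonnegative, taking the supremum over $\gamma$ gives the claim.

Conversely, assume that \eqref{weightedineq} holds for $\Omega=B$ and $\phi=0$ with some constant $C$. Then for all $f\in L^q(B)$ and all real $w\in C_c^\infty(B)$ we have
$$\left|\int_Bfw\right|=\frac12\left|\int_Bu\,Dw\right|\le\frac C2\|f\|_q\|\nabla w\|_p.$$
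Hence $\|w\|_p\le\frac C2\|\nabla w\|_p$ for all such $w$, which means that $C\ge2R/\Lambda_p$.
\end{proof}

\section{Exponents close to one}
The assumption $p\ge2$ was needed for Jensen's inequality, and some restriction on $p$ is indeed necessary. As $p\to1$, the constant $S_p$ tends to the isoperimetric constant
$$S_1=\frac{\Gamma(1+\frac d2)^{1/d}}{d\sqrt\pi}.$$
On the other hand, if $F\in C_c^\infty$ and $\int F=(1,0,\ldots,0)$, then $\BM F(z)=\bar z_1/(\sigma|z|^d)+O(|z|^{-d})$ at infinity. This function is not in $L^{d/(d-1)}$, so by Fatou's lemma the norm of $\BM$ tends to infinity as $p\to1$. Thus in every dimension Theorem \ref{main} fails for $p$ close to $1$.

This argument says nothing about Corollary \ref{sobolev}, because $\int Du=0$ for $u\in C_c^\infty$. Nevertheless, in $\Cm^2$ the corollary also fails for $p$ close to $1$. Let $\chi$ be a smooth radial nonincreasing function equal to $1$ for $|z|\le1$ and to $0$ for $|z|\ge1+\eps$, and put $u=\chi/z_1$. Then $Du$ is the sum of $D\chi/z_1$ and a measure on the complex line $\{z_1=0\}$ with density of modulus $2\pi\chi$. As $\eps\to0$, the total variation of $Du$ tends to
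$$\int_{|z|=1}\frac{dS(z)}{|z_1|}+2\pi\cdot\pi=4\pi^2+2\pi^2=6\pi^2,$$
while
$$\int|u|^{4/3}\ge\pi^2\int_0^1t^{-2/3}(1-t)\,dt=\frac{9\pi^2}{4}.$$
We have
$$\frac{(9\pi^2/4)^3}{(6\pi^2)^4}=\frac{9}{1024\pi^2}>\frac{8}{1024\pi^2}=S_1^4.$$
So, taking $\eps$ small and mollifying $u$, we get $\tilde u\in C_c^\infty(\Cm^2)$ with $\|\tilde u\|_{4/3}>S_1\|D\tilde u\|_1$. By continuity $\|\tilde u\|_{p^*}>S_p\|D\tilde u\|_p$ for all $p$ sufficiently close to $1$. We do not know at which exponents the functions \eqref{bubble} cease to be extremal.

\begin{thebibliography}{99}

\bibitem{ALT} A. Alvino, P.-L. Lions and G. Trombetti, \emph{On optimization problems with prescribed rearrangements}, Nonlinear Anal. \textbf{13} (1989), 185--220.

\bibitem{AH} J. M. Anderson and A. Hinkkanen, \emph{The Cauchy transform on bounded domains}, Proc. Amer. Math. Soc. \textbf{107} (1989), 179--185.

\bibitem{Au} T. Aubin, \emph{Probl\`emes isop\'erim\'etriques et espaces de Sobolev}, J. Differential Geom. \textbf{11} (1976), 573--598.

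\bibitem{Be} B. Berndtsson, \emph{Weighted estimates for $\bar\partial$ in domains in $\Cm$}, Duke Math. J. \textbf{66} (1992), 239--255.

\bibitem{BZ} J. E. Brothers and W. P. Ziemer, \emph{Minimal rearrangements of Sobolev functions}, J. Reine Angew. Math. \textbf{384} (1988), 153--179.

\bibitem{CNV} D. Cordero-Erausquin, B. Nazaret and C. Villani, \emph{A mass-transportation approach to sharp Sobolev and Gagliardo--Nirenberg inequalities}, Adv. Math. \textbf{182} (2004), 307--332.

\bibitem{DJQ} F. Deng, W. Jiang and X. Qin, \emph{$\bar\partial$ Sobolev-type inequality and an improved $L^2$-estimate of $\bar\partial$ on bounded strictly pseudoconvex domains}, arXiv:2401.15597.

\bibitem{Do} M. R. Dostani\'c, \emph{Norm estimate of the Cauchy transform on $L^p(\Omega)$}, Integral Equations Operator Theory \textbf{52} (2005), 465--475.

\bibitem{Er} L. Erd\H{o}s, \emph{Rayleigh-type isoperimetric inequality with a homogeneous magnetic field}, Calc. Var. Partial Differential Equations \textbf{4} (1996), 283--292.

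\bibitem{FS} J. E. Forn\ae ss and N. Sibony, \emph{$L^p$ estimates for $\bar\partial$ in $\Cm$}, Proc. Sympos. Pure Math. \textbf{52}, Part 3, Amer. Math. Soc., 1991, 129--163.

\bibitem{Fr} R. L. Frank, \emph{Rearrangement methods in the work of Elliott Lieb}, arXiv:2207.05153.

\bibitem{FL} R. L. Frank and M. Loss, \emph{Existence of optimizers in a Sobolev inequality for vector fields}, Ars Inven. Anal. (2022).

\bibitem{Ho} L. H\"ormander, \emph{$L^2$ estimates and existence theorems for the $\bar\partial$ operator}, Acta Math. \textbf{113} (1965), 89--152.

\bibitem{Ku} A. Kulikov, \emph{Functionals with extrema at reproducing kernels}, Geom. Funct. Anal. \textbf{32} (2022), 938--949.

\bibitem{MZ} J. Marcinkiewicz and A. Zygmund, \emph{Quelques in\'egalit\'es pour les op\'erations lin\'eaires}, Fund. Math. \textbf{32} (1939), 115--121.

\bibitem{NT} F. Nicola and P. Tilli, \emph{The Faber--Krahn inequality for the short-time Fourier transform}, Invent. Math. \textbf{230} (2022), 211--229.

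\bibitem{Se} J. Seo, \emph{Sharp Dirac--Sobolev inequalities in low dimensions}, arXiv:2611.37607.

\bibitem{T1} G. Talenti, \emph{Best constant in Sobolev inequality}, Ann. Mat. Pura Appl. (4) \textbf{110} (1976), 353--372.

\bibitem{T2} G. Talenti, \emph{Elliptic equations and rearrangements}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{3} (1976), 697--718.

\end{thebibliography}

\end{document}
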